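\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\der}{\operatorname{der}}
\newcommand{\LQ}{\operatorname{LQ}(\pi)}
\newcommand{\model}{\mathfrak{M}}
\newcommand{\mira}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ideal}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\toH}{\mathcal{T}_N^H}
\newcommand{\toN}{\mathcal{T}_H^N}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

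\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Model transition via exponents]{Model transition for Langlands quotients via exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lapid and Mao which relates the degenerate Whittaker model and the $\Sp_n\times\Sp_n$-model of certain Langlands quotients of a $p$-adic symplectic group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible representation of a $p$-adic group can often be realized in several spaces of equivariant functions on the group. Two such realizations are isomorphic, and one would like to write down the isomorphism and its inverse as integrals. Lapid and Mao \cite{LM} call an explicit isomorphism of this kind a \emph{model transition}.

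Their main example is the following. Let $G=\Sp_{2n}\subset\GL_{4n}$, let $M=\GL_{2n}$ be its Siegel Levi subgroup, and let $H\simeq\Sp_n\times\Sp_n$ be a symmetric subgroup with $H\cap M\simeq\GL_n\times\GL_n$. Let $\pi$ be an irreducible tempered representation of $M$ of metaplectic type, that is, with a non-zero $H\cap M$-invariant linear form. Let $\LQ$ be the Langlands quotient of the representation $I$ induced from $\pi\abs{\det}^{1/2}$. It has a model with respect to the maximal unipotent subgroup $N$ and a degenerate character $\psi_N$. By \cite[Theorem 5.1]{LM} it also has a unique model with respect to $H$, and
\[
W\mapsto\int_{H\cap N\bs H\cap\mira}W(h\,\cdot)\,dh,\qquad
L\mapsto\int^{reg}_{H\cap N\bs N}L(u\,\cdot)\psi_N^{-1}(u)\,du
\]
are mutually inverse maps between the two models. Here $\mira$ is the stabilizer of a vector. An analogue for unitary groups was obtained by Morimoto \cite{Mor}.

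The proof in \cite{LM} starts with an inversion formula for $\GL_{2n}$, which rests on a theorem of Matringe and on the existence of relatively cuspidal representations. The second transform is then identified with the intertwining operator, and it is undone one row at a time. Each row requires a decay estimate for a partial unipotent integral. Multiplicity one is proved separately, by an analysis of orbits together with \cite{JR} and \cite{HR}. The uniqueness of the $(N,\psi_N)$-model is proved by Tadi\'c in \cite[Appendix C]{LM}, using the classification in \cite{Mat}, reducibility results, and Jacquet modules of Speh representations.

We give a proof that needs none of these steps (Theorem \ref{thm: main}). We construct injections
\[
\Hom_H(I,\C)\subset\FF_1\hookrightarrow\FF_2\hookrightarrow\dots\hookrightarrow\FF_{2n},
\]
where $\FF_k$ is a space of equivariant linear forms on $I$ which are eigenvectors for a one-dimensional torus. Each arrow is a Fourier transform. An element of its kernel would produce an exponent of $I$ that is too small to occur. For $\FF_{2n}$ the exponent is exactly the smallest possible one, so this space is a line. Hence all the spaces are lines. This gives at once the $H$-invariance of the first integral, the distinction of $\LQ$, multiplicity one, and an iterated form of the inversion formula.

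It remains to see that the regularized integral is defined in the sense of \cite{LM}, which is a matter of absolute convergence. We compare with a positive function and apply the Casselman--Shalika formula. Finally, Tadi\'c's uniqueness result turns out to be an easy consequence of distinction.

Several of the ideas are borrowed. Fourier analysis along successive rows is the method of \cite{JS}, \cite{GRS} and \cite{LM}; it is called unfolding in \cite{SV}. Ruling out degenerate terms by their exponents imitates the use of derivatives \cite{BZ77} for the mirabolic subgroup of $\GL_m$, as in \cite{Ber} and \cite{Mat}. The invariant form \eqref{eq: closed} is from \cite[\S3.3]{GRS}. Lemma \ref{lem: coef} is the argument of Lagier \cite{Lag} and Kato--Takano \cite{KT}. The function $\Xi$ of \S\ref{sec: bound} is a deformation of the majorant in \cite[\S3]{LM}, and the reduction from $G$ to $M$ in that section follows \cite[\S4]{LM}. We claim no novelty for Lemma \ref{lem: CS}; for estimates of the same type see \cite[\S3]{Wal12}, \cite[\S6.3]{SV} and \cite[Appendix B]{LM}. Appendix \ref{sec: unique} uses the orbit method of Gelfand--Kazhdan \cite{GK}, in the spirit of \cite{HR}.

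No result of \cite{LM} is used below. We quote only general facts about $p$-adic groups, each stated where it is needed. The other model transitions studied in \cite{LM} are not discussed.

In \S\ref{sec: transforms} we define the transforms and state the theorem. The consequences of temperedness that we need are collected in \S\ref{sec: temp}. The chain of injections is constructed in \S\ref{sec: chain}. Absolute convergence is proved in \S\ref{sec: bound} and the inversion formula in \S\ref{sec: inversion}. The first appendix contains an estimate for spherical vectors, and the second the uniqueness of the degenerate Whittaker model.

\subsection{Notations}
The letter $F$ denotes a finite extension of $\mathbb{Q}_p$, with integers $\OO$, maximal ideal $\pp$ and residue field of size $q$. Algebraic groups are identified with their $F$-points. We fix a non-trivial character $\psi$ of $F$ and give $F$ the self-dual measure. As in \cite{LM}, an algebraic group of matrices carries the Haar measure attached to the lattice of integral matrices in its Lie algebra. We write $\delta_Q$ for the modulus function of $Q$, and $a\ll b$ if $\abs a$ is at most a constant times $b$.

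\section{The two transforms}\label{sec: transforms}

\subsection{Notations}
\begin{itemize}
\item $n\ge1$ is an integer, $r=2n$, and $w_r$ is the $r\times r$ antidiagonal matrix with entries $1$.
\item $G$ is the isometry group of the alternating form $\sprod\cdot\cdot$ on $F^{2r}$ with matrix $\sm{}{w_r}{-w_r}{}$. The standard basis is $e_1,\dots,e_r,e_{-r},\dots,e_{-1}$, and $\LL_k$ is the span of $e_1,\dots,e_k$.
\item $B=TN$ is the upper triangular Borel subgroup, $K=G\cap\GL_{2r}(\OO)$, and $\mira$ is the stabilizer of $e_1$. A bar denotes the transpose of a subgroup.
\item $U_k$ is the unipotent radical of the stabilizer of $\LL_k$, and $P=MU$ is the stabilizer of $\LL_r$. We identify $\GL_r$ with $M$ by $m\mapsto\diag(m,m^*)$, where $m^*=w_r\,{}^tm^{-1}w_r$. Put $\nu(m)=\abs{\det m}$, $N_M=N\cap M$ and $B_M=B\cap M$. The coordinates of $t\in T\subset\GL_r$ are $t_1,\dots,t_r$.
\item $H$ is the centralizer in $G$ of $E=\diag(1,-1,\dots,1,-1)\in M$, and $H_X=H\cap X$ for a subgroup $X$. Note that $Ee_{\pm i}=(-1)^{i-1}e_{\pm i}$ and $T\subset H$.
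\item $\psi_N(u)=\psi(u_{1,2}+\dots+u_{r-1,r})$ for $u\in N$.
\item For a fractional ideal $\ideal$, $N(\ideal)$ is the group of $u\in N$ with $u_{i,i+1}\in\ideal$ for all $i<r$. The subgroup on which these entries vanish is $N^\circ=N_M^{\der}\ltimes U$. It contains $H_N$.
\end{itemize}

\subsection{}
Fix an irreducible tempered representation $\pi$ of $M$ with a non-zero $H_M$-invariant form. Put $\tau(m)=\pi(m^*)$, so that $\tau\simeq\pi^\vee$ \cite{GK}. Since $H_M^*=H_M$, the representation $\tau$ has a non-zero $H_M$-invariant form $\ell$. In particular its central character is trivial. Being tempered, $\tau$ is generic \cite{Zel}, so it has a non-zero $(N_M,\psi_N)$-equivariant form $\omega$. This form is unique up to a scalar \cite{GK}.

Let $I(\pi,s)$ be the representation of $G$ obtained from $\pi\nu^s$ by normalized induction from $P$. Left translation by $\sm{}{I_r}{-I_r}{}$ identifies $I(\pi,\frac12)$ with the space $I$ of smooth $\tau$-valued functions on $G$ such that
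\[
f(\bar umg)=\nu(m)^{-(n+1)}\tau(m)f(g),\qquad\bar u\in\bar U,\ m\in M.
\]
We write $gf$ for the right translate of $f$ by $g$. By the Langlands classification (see \cite{Kon}), $I$ has a unique irreducible quotient $\LQ$. It is the image of the weakly convergent intertwining operator
\[
J:I\to I(\tau,-\tfrac12),\qquad Jf(g)=\int_Uf(ug)\,du.
\]
Put $W_f(g)=\omega(Jf(g))$. Then
\begin{equation}\label{eq: Wf}
W_f(umg)=\nu(m)^n\,\omega\big(\tau(m)Jf(g)\big),\qquad u\in U,\ m\in M.
\end{equation}
The functions $W_f$ are left $(N,\psi_N)$-equivariant. They form a realization of $\LQ$, which we denote by $\model^{(N,\psi_N)}\LQ$. For $W$ in this space set
\[
\toH W(g)=\int_{H_N\bs H_\mira}W(hg)\,dh.
\]

\subsection{}
We recall the regularization of \cite{LM}. Let $L$ be a function on $H\bs G$, right invariant under an open subgroup, such that
\begin{equation}\label{eq: L1}
\int_{H_N\bs N^\circ}\abs{L(ug)}\,du<\infty\quad\text{for all }g\in G.
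\end{equation}
Fix $g$. Then $\xi(x)=\int_{H_N\bs N^\circ}L(uxg)\,du$ is a function on $N^\circ\bs N\simeq F^{r-1}$. As $T\subset H$, it is invariant under conjugation by any small compact open subgroup $T'$ of $T$. The average of $\psi_N^{-1}(txt^{-1})$ over $t\in T'$ is compactly supported in $x$, because the orbit of $\psi_N$ under $T'$ is compact and open in the dual of $F^{r-1}$. Hence the integral of $\xi\psi_N^{-1}$ over a $T'$-stable compact open subgroup does not depend on the subgroup, once it is large enough. The common value is the regularized integral $\toN L(g)$. In particular
\begin{equation}\label{eq: reg}
\toN L(g)=\int_{H_N\bs N(\ideal)}L(ug)\psi_N^{-1}(u)\,du\quad\text{for all large }\ideal.
\end{equation}
This integral converges absolutely, since $N^\circ\bs N(\ideal)$ is compact.

\begin{theorem}\label{thm: main}
Let $\pi$ be as above.
\begin{enumerate}
\item The integral $\toH W$ converges absolutely for all $W\in\model^{(N,\psi_N)}\LQ$.
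\item $\dim\Hom_H(\LQ,\C)=1$. Thus $\LQ$ has a unique realization $\model^{(H,1)}\LQ$ in the smooth functions on $H\bs G$.
\item Every $L\in\model^{(H,1)}\LQ$ satisfies \eqref{eq: L1}. The maps $\toH$ and $\toN$ are mutually inverse isomorphisms between $\model^{(N,\psi_N)}\LQ$ and $\model^{(H,1)}\LQ$.
\item $\dim\Hom_N(\LQ,\psi_N)=1$.
\end{enumerate}
\end{theorem}

The first three parts are \cite[Theorem 5.1]{LM}. The last is Tadi\'c's result \cite[Proposition C.1]{LM}. It shows that our $(N,\psi_N)$-model is the only one, and it is not needed for the other parts.

\section{Some consequences of temperedness}\label{sec: temp}

\subsection{Notations}
\begin{itemize}
\item For $0\le k\le r$, $G_k\subset G$ is the symplectic group of the span of the $e_j$ with $\abs j>k$, and $H_k=H\cap G_k$.
\item For $1\le k\le r$, $z_k(t)=\diag(tI_k,I_{r-k})\in T$. It commutes with $G_k$.
\item For $0\le k<r$, $X_k$ is the span of the $e_j$ with $\abs j>k$ and $j\not\equiv k\pmod2$. Its dimension $d_k$ is $r-k$ for even $k$, and $r-k+1$ for odd $k$. The group $H_k$ acts on $X_k$ through the whole of $\Sp(X_k)$.
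\item For $1\le k\le r$,
\[
b_k=\sum_{i=1}^k(r+\tfrac12-i),\qquad c_k=d_1+\dots+d_{k-1}.
\]
\end{itemize}
The difference $b_k-c_k$ is $r-k$ for even $k$, and $r-k+\frac12$ for odd $k$. Therefore
\begin{equation}\label{eq: key}
c_k<b_k\quad\text{for }k<r,\qquad c_r=b_r=2n^2.
\end{equation}

\subsection{Exponents}

\begin{lemma}\label{lem: exp}
Suppose that $z_k(t)$ acts on a composition factor of the unnormalized Jacquet module $I_{U_k}$ by a character of absolute value $\abs t^b$. Then $b\ge b_k$. For $k=r$, equality holds for exactly one composition factor, and this factor is $\pi^\vee\nu^n$.
\end{lemma}

\begin{proof}
By the geometric lemma (\cite{BZ77}; in this form \cite[Theorem 5.4]{Tad}), the semisimplification of the normalized Jacquet module is that of
\[
\bigoplus\big(\pi_1\nu^{1/2}\times\pi_3^\vee\nu^{-1/2}\big)\otimes\big(\pi_2\nu^{1/2}\rtimes1\big).
\]
Here $\times$ and $\rtimes$ denote normalized induction. The sum is over $0\le i\le k$ and the composition factors $\pi_1\otimes\pi_2\otimes\pi_3$ of the normalized Jacquet module of $\pi$ of type $(i,r-k,k-i)$. Let $\abs t^{a_j}$ be the absolute value of the central character of $\pi_j$. Casselman's criterion for temperedness \cite[\S III.2]{Wal03} gives $a_1\ge0\ge a_3$. So the normalized exponent is
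\[
a_1-a_3+i-\tfrac k2\ge i-\tfrac k2.
\]
Removing the normalization adds $\sum_{j\le k}(r+1-j)=b_k+\frac k2$. Hence $b\ge b_k+i$. For $k=r$ the only term with $i=0$ is $\pi^\vee\nu^{-1/2}$, and $\delta_P^{1/2}=\nu^{n+1/2}$.
\end{proof}

\subsection{Matrix coefficients}
For $t\in T$ put $\sigma(t)=1+\sum_i\abs{\val t_i}$. Since $\tau$ is tempered, for any $v\in\tau$ and $v^\vee\in\tau^\vee$ there is $d$ such that
\begin{equation}\label{eq: HC}
v^\vee(\tau(t)v)\ll\sigma(t)^d\prod_{i<j}\min\big(\abs{t_i/t_j},\abs{t_j/t_i}\big)^{1/2},\qquad t\in T.
\end{equation}
See \cite[Lemme II.1.1 and \S III.2]{Wal03}.

\begin{lemma}\label{lem: coef}
Let $S$ and $R$ be algebraic subgroups of $M$ whose Lie algebras span that of $M$. Let $\ell'$ be a linear form on $\tau$ fixed by an open subgroup of $S$. Let $A\subset T$ be a set such that $t^{-1}bt\to e$ uniformly in $t\in A$ as $b\to e$ in $R$. Then for each $v\in\tau$ the bound \eqref{eq: HC} holds on $A$ with $\ell'$ in place of $v^\vee$.
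\end{lemma}

\begin{proof}
Choose an open subgroup $S_0$ of $S$ fixing $\ell'$. Choose a neighborhood $R_0$ of $e$ in $R$ fixing $\tau(t)v$ for all $t\in A$. The set $S_0R_0$ contains a compact open subgroup $K_0$ of $M$, and $\ell'(\tau(kt)v)=\ell'(\tau(t)v)$ for $k\in K_0$, $t\in A$. So we may replace $\ell'$ by its average over $K_0$, which lies in $\tau^\vee$.
\end{proof}

\begin{lemma}\label{lem: conv}
For $1\le k\le r$ and $f\in I$ the integral
\[
\lambda_k(f)=\int_{N\cap H_k\bs H_k}W_f(h)\,dh
\]
converges absolutely.
\end{lemma}

\begin{proof}
The set $Jf(K)$ is finite. By smoothness and the equivariance of $\omega$, there is $C$ such that $W_f$ vanishes on $tK$ unless $\abs{t_i/t_{i+1}}\le C$ for all $i<r$. On this set of $t$, Lemma \ref{lem: coef} applies to $\omega$ with $S=N_M$ and $R=\bar B_M$. By \eqref{eq: Wf} we get
\[
W_f(tg)\ll\sigma(t)^d\prod_i\abs{t_i}^{r+\frac12-i},\qquad g\in K.
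\]
Use the Iwasawa decomposition of $H_k$. On $T\cap H_k$ we have $t_1=\dots=t_k=1$, so the support condition gives $\abs{t_i}\gg1$ for all $i$. Moreover $\delta_{B\cap H_k}(t)=\prod_{i>k}\abs{t_i}^{d_{i-1}}$, and $d_{i-1}\ge r+1-i$. The integral is therefore majorized by that of $\sigma(t)^d\prod_{i>k}\abs{t_i}^{-1/2}$ over $\abs{t_i}\gg1$, for the multiplicative measure. This is finite.
\end{proof}

We have $\lambda_r(f)=W_f(e)$. The groups $H_\mira$ and $H_N$ are the semidirect products of $H_1$ and of $N\cap H_1$ with the same group $H_{U_1}$. Hence
\begin{equation}\label{eq: lambda1}
\toH W_f(g)=\lambda_1(gf).
\end{equation}
This proves the first part of Theorem \ref{thm: main}.

\section{A chain of functionals}\label{sec: chain}

\subsection{}
For $1\le k\le r$ let $V_k=U_k\cap G_{k-1}$, the Heisenberg group attached to the $k$-th row. Put $N_k=V_1\cdots V_k$ and $N_0=1$. The $N_k$ are normal subgroups of $N$. Let $Q_k=H_k\ltimes H_{V_k}$ be the stabilizer of $e_k$ in $H_{k-1}$. It is unimodular.

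Let $k<r$ and put $Y_k=H_{V_k}\bs V_k$. For $y\in V_k$ and $x\in X_k$ let $y\cdot x$ be the $e_k$-coordinate of $yx$. This pairing identifies $Y_k$ with the dual vector space of $X_k$. For $h\in H_k$ we have
\begin{equation}\label{eq: pairing}
\psi_N(y)=\psi(y\cdot e_{k+1}),\quad hyh^{-1}\cdot x=y\cdot h^{-1}x,\quad z_k(t)yz_k(t)^{-1}\cdot x=t\,(y\cdot x).
\end{equation}
The measure on $Y_k$ is dual to the coordinate measure $dx$ on $X_k$.

The map $h\mapsto h^{-1}e_{k+1}$ identifies $Q_{k+1}\bs H_k$ with $X_k\setminus\{0\}$. Its differential at $e$ maps the integral matrices in the Lie algebra onto the lattice spanned by the $e_j\in X_k$. So it carries the quotient measure to $dx$.

Let $\FF_k$, $1\le k\le r$, be the space of linear forms $\lambda$ on $I$ such that for all $f\in I$:
\begin{enumerate}
\item[(a)] $\lambda(hf)=\lambda(f)$ for $h\in Q_k$;
\item[(b)] $\lambda(uf)=\psi_N(u)\lambda(f)$ for $u\in N_{k-1}$;
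\item[(c)] $\lambda(z_k(t)f)=\abs t^{c_k}\lambda(f)$ for $t\in F^*$.
\end{enumerate}
Since $c_1=0$, the space $\FF_1$ contains $\Hom_H(I,\C)$. Since $Q_r=V_r$, the space $\FF_r$ consists of the $(N,\psi_N)$-equivariant forms that satisfy (c).

\begin{lemma}\label{lem: inj}
Let $k<r$, $\lambda\in\FF_k$ and $f\in I$. The integral
\[
\lambda^+(f)=\int_{\YY}\lambda(yf)\psi_N^{-1}(y)\,dy
\]
has the same value for all large lattices $\YY\subset Y_k$. The map $\lambda\mapsto\lambda^+$ is an injection of $\FF_k$ into $\FF_{k+1}$.
\end{lemma}

\begin{proof}
The function $\varphi_f(y)=\lambda(yf)$ on $Y_k$ is locally constant. Let $\widehat\varphi_f$ be its Fourier transform with kernel $\psi(-y\cdot x)$, a distribution on $X_k$. By (a) and \eqref{eq: pairing},
\begin{equation}\label{eq: equiv}
\widehat\varphi_{hf}(x)=\widehat\varphi_f(h^{-1}x),\qquad h\in H_k.
\end{equation}
So $\widehat\varphi_f$ is invariant under a compact open subgroup of $H_k$. The orbits of this subgroup on $X_k\setminus\{0\}$ are open. Hence $\widehat\varphi_f$ is a locally constant function away from $0$. Testing it on small neighborhoods of $e_{k+1}$ gives the first assertion, with $\lambda^+(f)=\widehat\varphi_f(e_{k+1})$.

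We check that $\lambda^+\in\FF_{k+1}$. Property (a) follows from \eqref{eq: equiv}. Property (b) holds for $u\in V_k$ by translation in $y$. It holds for $u\in N_{k-1}$ because $N_{k-1}$ is normal in $N$. For (c), note that $z_{k+1}(t)\in z_k(t)H_k$ acts on $\lambda$ by $\abs t^{c_k}$. Conjugation by $z_{k+1}(t)$ preserves $\psi_N$ on $V_k$ and multiplies the measure of $Y_k$ by $\abs t^{d_k}$. So $z_{k+1}(t)$ acts on $\lambda^+$ by $\abs t^{c_k+d_k}=\abs t^{c_{k+1}}$.

Suppose that $\lambda^+=0$. By \eqref{eq: equiv}, every $\widehat\varphi_f$ is supported at $0$. So every $\varphi_f$ is constant, and $\lambda$ is $V_k$-invariant. Now $U_k=(U_k\cap N_{k-1})V_k$, and $\psi_N$ is trivial on the first factor. Thus $\lambda$ factors through $I_{U_k}$. It satisfies (c) with $c_k<b_k$, so $\lambda=0$ by Lemma \ref{lem: exp}.
\end{proof}

\begin{lemma}\label{lem: lambdak}
We have $\lambda_k\in\FF_k$ for all $k$, and $\lambda_k^+=\lambda_{k+1}$ for $k<r$.
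\end{lemma}

\begin{proof}
We use descending induction. For $k=r$ apply \eqref{eq: Wf}, noting that $\nu(z_r(t))^n=\abs t^{2n^2}$.

Let $k<r$. By induction we can define a function $\Phi_f$ on $X_k\setminus\{0\}$ by
\[
\Phi_f(h^{-1}e_{k+1})=\lambda_{k+1}(hf),\qquad h\in H_k.
\]
By Lemma \ref{lem: conv} and Fubini's theorem, $\Phi_f$ is integrable and $\lambda_k(f)=\int_{X_k}\Phi_f(x)\,dx$. For $u\in N_k$ we have $\lambda_{k+1}(huf)=\psi_N(huh^{-1})\lambda_{k+1}(hf)$. Taking $u\in N_{k-1}$ gives (b), since $H_k$ fixes the restriction of $\psi_N$ to $N_{k-1}$. Taking $u=y\in V_k$ gives
\begin{equation}\label{eq: fourier}
\lambda_k(yf)=\int_{X_k}\Phi_f(x)\psi(y\cdot x)\,dx.
\end{equation}
In particular $\lambda_k$ is $H_{V_k}$-invariant. It is $H_k$-invariant by definition, so (a) holds.

Write $z_k(t)=z_{k+1}(t)h_t^{-1}$, where $h_t\in H_k$ multiplies $e_{k+1}$ by $t$. Since $z_k(t)$ commutes with $H_k$, we get $\Phi_{z_k(t)f}(x)=\abs t^{c_{k+1}}\Phi_f(tx)$. Integration over $X_k$ gives (c). Finally, \eqref{eq: fourier} says that the Fourier transform of $y\mapsto\lambda_k(yf)$ is $\Phi_f$. Therefore $\lambda_k^+(f)=\Phi_f(e_{k+1})=\lambda_{k+1}(f)$.
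\end{proof}

\subsection{}
The group $H_{\bar P}$ is a parabolic subgroup of $H$ with modulus function $\nu^{-(n+1)}$. Hence
\begin{equation}\label{eq: closed}
\Lambda(f)=\int_{H_{\bar P}\bs H}\ell(f(h))\,dh=\int_{H_U}\ell(f(u))\,du
\end{equation}
is an $H$-invariant form on $I$. It is non-zero, because the restriction of $f$ to $U$ can be any locally constant compactly supported function.

\begin{proposition}\label{prop: line}
For every $k$ the space $\FF_k$ is one-dimensional and is spanned by $\lambda_k$. In particular $\Hom_H(I,\C)=\C\Lambda=\C\lambda_1$.
\end{proposition}

\begin{proof}
An element of $\FF_r$ factors through $I_U$. Decompose $I_U$ into generalized eigenspaces for the center of $M$. By (c), the form vanishes on all of them except the one for $\abs t^{c_r}$. By \eqref{eq: key} and Lemma \ref{lem: exp}, that summand is irreducible. The uniqueness of Whittaker functionals gives $\dim\FF_r\le1$.

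By Lemma \ref{lem: inj}, $\dim\FF_k\le1$ for all $k$. Since $\lambda_r\ne0$, Lemma \ref{lem: lambdak} shows that $\lambda_k\ne0$ for all $k$. Finally, $0\ne\Lambda\in\Hom_H(I,\C)\subset\FF_1$.
\end{proof}

By its definition $\lambda_1$ factors through $\LQ$. This proves the second part of Theorem \ref{thm: main}. Together with \eqref{eq: lambda1}, it also shows that $\toH$ is an isomorphism of $\model^{(N,\psi_N)}\LQ$ onto $\model^{(H,1)}\LQ$.

\section{A positive majorant}\label{sec: bound}

In this section we prove \eqref{eq: L1}. Fix $0<\epsilon\le\frac14$ with $2\epsilon\le\epsilon_0$, where $\epsilon_0$ is as in Lemma \ref{lem: CS}. Define a function on $G$ by
\[
\phi(\bar utk)=\delta_B(t)^{-1/2}\nu(t)^{-1/2}\prod_{i=1}^n\abs{t_{2i}/t_{2i-1}}^\epsilon,\qquad\bar u\in\bar N,\ t\in T,\ k\in K.
\]
For $x\in F^n$ let $\eta(x)=\diag\big(\sm1{x_1}01,\dots,\sm1{x_n}01\big)\in M$. Put
\[
\Xi(g)=\int_{H_{N_M}}\int_{F^n}\phi(\eta(x)hg)\prod_i\abs{x_i}^{\epsilon-\frac12}\,dx\,dh\in(0,\infty].
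\]

On $T$ we have
\[
\delta_B^{1/2}\nu^{1/2}=\nu^{n+1}\,\delta_{B\cap H_M}\prod_i\abs{t_{2i-1}/t_{2i}}^{1/2}.
\]
A change of variable in $x$ then shows that the inner integral, as a function of $hg$, transforms on the left under $T$ by $\nu^{-(n+1)}\delta_{\bar B\cap H_M}$. It is left invariant under $\bar N\cap H_M$ and $\bar U$, since conjugation by $\eta(x)$ takes these groups into $\bar N$. So the outer integral is the invariant integral over $\bar B\cap H_M\bs H_M$, twisted by $\nu^{n+1}$. Hence
\begin{equation}\label{eq: Xi}
\Xi(\bar uhgk)=\nu(h)^{-(n+1)}\Xi(g),\qquad\bar u\in\bar U,\ h\in H_M,\ k\in K.
\end{equation}

\begin{lemma}\label{lem: major}
For every $f\in I$ we have $\ell(f(g))\ll\Xi(g)$ on $G$.
\end{lemma}

\begin{proof}
For the moment, order the basis of $F^r$ with the odd indices first. Then $H_M$ is block diagonal and $\eta(x)=\sm{I_n}{\diag(x)}0{I_n}$. By the Iwasawa decomposition, every double coset in $H_M\bs M/K\cap M$ contains a matrix $\sm{I_n}D0{I_n}$. We may take $D$ diagonal, by the theory of elementary divisors. We may also replace its integral diagonal entries by $1$. Thus $G$ is the union of the sets $\bar UH_M\eta(x)K$ with all $\abs{x_i}\ge1$. Since $f(K)$ is finite, it suffices by \eqref{eq: Xi} to show for such $x$, and for fixed $v\in\tau$, that
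\begin{equation}\label{eq: sandwich}
\ell\big(\tau(\eta(x))v\big)\ll\prod_i\abs{x_i}^{\epsilon-\frac12}\prod_{i<j}\max(\abs{x_i},\abs{x_j})^{-1}\ll\Xi(\eta(x)).
\end{equation}

Let $\eta_1=\eta(1,\dots,1)$ and $t=\sm{\diag(x)^{-1}}00{I_n}\in H_M$. Then $\eta(x)=t^{-1}\eta_1t$. So the left-hand side of \eqref{eq: sandwich} is $\ell'(\tau(t)v)$, where $\ell'=\ell\circ\tau(\eta_1)$. Apply Lemma \ref{lem: coef} with
\[
S=\eta_1^{-1}H_M\eta_1=\left\{\sm{h_1}{h_1-h_2}0{h_2}\right\},\qquad R=\left\{\sm{I_n}0yb\right\}.
\]
The Lie algebras span, and conjugation by $t^{-1}$ replaces $y$ by $y\diag(x)^{-1}$ and fixes $b$. So the hypotheses hold. The product in \eqref{eq: HC} is
\[
\prod_i\abs{x_i}^{-n/2}\prod_{i<j}\frac{\abs{x_ix_j}^{1/2}}{\max(\abs{x_i},\abs{x_j})}
=\prod_i\abs{x_i}^{-1/2}\prod_{i<j}\max(\abs{x_i},\abs{x_j})^{-1}.
\]
Since $\sigma(t)^d\ll\prod_i\abs{x_i}^\epsilon$, the first inequality follows.

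For the second, return to the original order of the basis. In the integral for $\Xi(\eta(x))$, call the variables $x'$ and $h$. Keep only the region where $x'\in-x+\pp^{\oplus n}$ and $\eta(x)^{-1}h\eta(x)\in K$. There $\phi=1$ and $\abs{x_i'}=\abs{x_i}$. The element $h$ is given by its $2\times2$ blocks $\diag(a,b)$ in the positions $(i,j)$, $i<j$. The corresponding block of $\eta(x)^{-1}h\eta(x)$ is $\sm a{ax_j-bx_i}0b$. The pairs $(a,b)$ which make it integral have measure equal to a constant times $\max(\abs{x_i},\abs{x_j})^{-1}$. This gives the second inequality.
\end{proof}

\begin{proposition}\label{prop: L1}
Every $L\in\model^{(H,1)}\LQ$ satisfies \eqref{eq: L1}.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: line}, $L(g)=\Lambda(gf)$ for some $f\in I$. Translating $f$, we may take $g=e$ in \eqref{eq: L1}. By \eqref{eq: closed} and Lemma \ref{lem: major},
\[
\int_{H_N\bs N^\circ}\abs{L(u)}\,du\le\int_{H_{N_M}\bs N^\circ}\abs{\ell(f(u))}\,du\ll\int_{H_{N_M}\bs N_M^{\der}}\int_U\Xi(mu)\,du\,dm.
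\]
On $T$ we have $\phi=\delta_B^{-1/2}\prod_i\abs{t_i}^{-s_i}$ with $s_i=\frac12\pm\epsilon>0$. So the Gindikin--Karpelevich integral $c=\int_U\phi(u)\,du$ is finite \cite[\S3]{Cas}. For $m\in M$ we have $\int_U\phi(mu)\,du=c\,\phi(m)$, because both sides are right $K\cap M$-invariant and transform in the same way under $\bar B_M$. The last integral above is therefore $c$ times
\begin{equation}\label{eq: last}
\int_{F^n}\xi(\eta(x))\prod_i\abs{x_i}^{\epsilon-\frac12}\,dx,\qquad\text{where }\ \xi(m)=\int_{N_M^{\der}}\phi(mu)\,du.
\end{equation}

Regard $\xi$ as a function on $N_M/N_M^{\der}=F^{r-1}$. It is invariant under translation by $\OO^{r-1}$. The integral of $\abs x^{\epsilon-1/2}$ over a coset $y+\OO$ is $\ll\max(1,\abs y)^{-1/4}$. Hence \eqref{eq: last} is
\[
\ll\sum_{y\in(F/\OO)^{r-1}}\xi(y)\prod_{i<r}\max(1,\abs{y_i})^{-\frac14}\ll\int_{N_M}\phi(u)\prod_{i<r}\max(1,\abs{u_{i,i+1}})^{-\frac14}\,du.
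\]
In the notation of Appendix \ref{sec: CS}, with $\Delta_0=\Delta_r=1$, we have on $N_M$
\[
\phi=\prod_{i<r}\Delta_i^{-1}\prod_{i=1}^n\big(\Delta_{2i-2}\Delta_{2i-1}^{-2}\Delta_{2i}\big)^\epsilon\le\prod_{i<r}\Delta_i^{-1+2\epsilon}.
\]
So the integral is finite by Lemma \ref{lem: CS}.
\end{proof}

\section{The inversion formula}\label{sec: inversion}

To finish the third part of Theorem \ref{thm: main} we must show that $\toN\toH W_f=W_f$. It suffices to check this at $e$. Lemma \ref{lem: lambdak} already recovers $W_f(e)$ from $\lambda_1$ by an iterated integral, so we only have to compare this with \eqref{eq: reg}.

Choose $m\ge1$ such that $z_k(t)f=f$ for all $k$ and all $t\in1+\pp^m$. Let $\ideal$ be the annihilator of $\pp^m$ with respect to $\psi$. Increasing $m$, we may assume that \eqref{eq: reg} holds with this $\ideal$ for $L=\toH W_f$ and $g=e$. For $1\le k\le r$ put $N^k=N(\ideal)\cap G_{k-1}$ and
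\[
R_k=\int_{H\cap N^k\bs N^k}\lambda_k(uf)\psi_N^{-1}(u)\,du.
\]
By Proposition \ref{prop: L1}, $R_1$ converges absolutely, and it equals $\toN\toH W_f(e)$. Since $N^r=V_r\subset H$, we have $R_r=W_f(e)$.

Suppose that $k<r$ and that $R_k$ converges absolutely. Let $Y_k(\ideal)$ be the set of $y\in Y_k$ with $y\cdot e_{k+1}\in\ideal$. By Fubini's theorem,
\begin{equation}\label{eq: step}
R_k=\int_{H\cap N^{k+1}\bs N^{k+1}}\Big(\int_{Y_k(\ideal)}\lambda_k(yuf)\psi_N^{-1}(y)\,dy\Big)\psi_N^{-1}(u)\,du,
\end{equation}
and the inner integral converges absolutely for almost all $u$.

The element $z_k(t)$ commutes with $u\in G_k$. So by (c) and \eqref{eq: pairing}, the function $y\mapsto\lambda_k(yuf)$ is invariant under multiplication by $1+\pp^m$. The average of $\psi(-ta)$ over $t\in1+\pp^m$ is $\psi(-a)$ if $a\in\ideal$, and is $0$ otherwise. Hence for every lattice $\YY\subset Y_k$,
\[
\int_{\YY}\lambda_k(yuf)\psi_N^{-1}(y)\,dy=\int_{\YY\cap Y_k(\ideal)}\lambda_k(yuf)\psi_N^{-1}(y)\,dy.
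\]
Let $\YY$ increase to $Y_k$. For almost all $u$ we find that the inner integral in \eqref{eq: step} is $\lambda_k^+(uf)=\lambda_{k+1}(uf)$. Thus $R_{k+1}$ converges absolutely and equals $R_k$. By induction $R_1=R_r$, as required. \qed

\appendix

\section{An estimate for spherical vectors}\label{sec: CS}

For $g\in\GL_r$ let $\Delta_i(g)$ be the largest absolute value of an $i\times i$ minor of the first $i$ rows of $g$. If $g=\bar utk$ is an Iwasawa decomposition with $\bar u$ lower unitriangular, then $\Delta_i(g)=\abs{t_1\cdots t_i}$. On $N_M$ the values of $\Delta_i$ lie in $\{1,q,q^2,\dots\}$, and $\prod_{i<r}\Delta_i(g)=\delta_{B_M}(t)^{1/2}$.

\begin{lemma}\label{lem: CS}
There is $\epsilon_0>0$ such that
\[
\int_{N_M}\prod_{i<r}\Delta_i(u)^{-1+\epsilon_0}\max(1,\abs{u_{i,i+1}})^{-\frac14}\,du<\infty.
\]
\end{lemma}

\begin{proof}
The statement does not involve $\psi$, so we may assume that $\psi$ has conductor $\OO$. For $\operatorname{Re}s_i>0$ put $\zeta_i=q^{-s_i}$. For $y\in(\OO\setminus\{0\})^{r-1}$, the Jacquet integral below converges absolutely, and the formula of Shintani and Casselman--Shalika \cite{Shi,CS} reads
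\[
\mathcal J(\zeta,y):=\int_{N_M}\prod_{i<r}\Delta_i(u)^{-1-s_i}\psi(y_iu_{i,i+1})\,du=\prod_{\alpha>0}(1-q^{-1}\zeta^\alpha)\sum_\mu\zeta^{\kappa-\mu}.
\]
Here $\alpha$ runs over the positive roots of $\operatorname{SL}_r(\C)$, and $\zeta^{\sum k_i\alpha_i}=\prod\zeta_i^{k_i}$ in terms of the simple roots. The weight $\kappa$ has coordinates $\val y_i$ in the basis of fundamental weights. The sum is over the weights, with multiplicity, of the irreducible representation of highest weight $\kappa$.

Thus $\mathcal J(\zeta,y)$ is a polynomial in $\zeta$. Its degree grows at most linearly in $\sum\val y_i$, and the number of terms at most polynomially. So there is $\gamma>0$ such that
\begin{equation}\label{eq: Jbound}
\mathcal J(\zeta,y)\ll\prod_i\abs{y_i}^{-1/8}\qquad\text{when all }\abs{\zeta_i}\le q^\gamma.
\end{equation}

Let $\theta=\sum_{j\ge0}q^{3j/4}1_{\pp^j}$, so that $\theta(y)\ll\abs y^{-3/4}$ on $\OO$. Its Fourier transform is
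\[
w(x)=\sum_{j\ge0,\ q^j\ge\abs x}q^{-j/4}\ge\max(1,\abs x)^{-1/4}.
\]
For $\abs{\zeta_i}<1$, Fubini's theorem gives
\[
\int_{N_M}\prod_{i<r}\Delta_i(u)^{-1}\zeta_i^{\log_q\Delta_i(u)}w(u_{i,i+1})\,du=\int_{\OO^{r-1}}\mathcal J(\zeta,y)\prod_{i<r}\theta(y_i)\,dy.
\]
Split the left-hand side according to the values of the $\Delta_i$. It becomes a power series in $\zeta$ whose coefficients are integrals of non-negative functions. By \eqref{eq: Jbound}, the right-hand side is holomorphic on the polydisc $\abs{\zeta_i}<q^\gamma$, so the series converges there. Taking all $\zeta_i=q^{\gamma/2}$ proves the lemma with $\epsilon_0=\gamma/2$.
\end{proof}

\section{Distinction and degenerate Whittaker functionals}\label{sec: unique}

We prove the last part of Theorem \ref{thm: main}. Let $\mu\in\Hom_N(\LQ,\psi_N)$. By Proposition \ref{prop: line} it is enough to show that $z_r(t)$ acts on $\mu$ by $\abs t^{2n^2}$, since then $\mu\in\FF_r$.

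The representation $\LQ$ embeds in $I(\tau,-\frac12)\simeq I^\vee$. So its contragredient is an irreducible quotient of $I$, that is, $\LQ$ is self-dual. As it is $H$-distinguished, it is a quotient of $C_c^\infty(H\bs G)$. The map $g\mapsto g^{-1}Eg$ identifies $H\bs G$ with the set $\XX$ of involutions of trace zero in $G$. The action on $C_c^\infty(\XX)$ is $(g\xi)(x)=\xi(g^{-1}xg)$. Thus $\mu$ lifts to an $(N,\psi_N)$-equivariant distribution $D$ on $\XX$.

\begin{lemma}\label{lem: orbit}
If $x\in\XX$ and $x\notin P$, then $\psi_N$ is non-trivial on the centralizer of $x$ in $N$.
\end{lemma}

\begin{proof}
The form $\beta(a,b)=\sprod{xa}b$ is alternating. It is non-zero on $\LL_r$ because $x\notin P$. So for some $1\le k<r$ it vanishes on $\LL_k$ but not on $\LL_{k+1}$. The $e_k$-coordinate $a_k$ and $\beta(a,e_{k+1})$ are non-zero linear forms in $a\in\LL_k$. Choose $a\in\LL_k$ at which neither vanishes. Both $a$ and $xa$ are orthogonal to $\LL_k$. Therefore, for $s\in F$, the map
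\[
u_s(v)=v+s\big(\sprod av\,xa+\sprod{xa}v\,a\big)
\]
belongs to $G$ and acts trivially on $\LL_k$ and on $\LL_k^\perp/\LL_k$. So $u_s\in U_k$. It commutes with $x$, and $\psi_N(u_s)=\psi(s\,a_k\,\beta(a,e_{k+1}))$.
\end{proof}

By the lemma, no $N$-orbit in $\XX\setminus P$ carries a non-zero $(N,\psi_N)$-equivariant distribution. For an algebraic action this implies that $\XX\setminus P$ carries none \cite[Theorems 6.9 and 6.15]{BZ76}. So $D$ is a $U$-invariant distribution on $\XX\cap P$.

Project $\XX\cap P$ to $M$. A point $m$ of the image is an involution of trace zero in $\GL_r$. Its fiber is $mU^-$, where $U^-$ is the $(-1)$-eigenspace of $m$ on $U\simeq\operatorname{Sym}^2F^r$. This space has dimension $n^2$. Conjugation by $U$ acts on the fiber through all translations by $U^-$. So the $U$-invariant distributions on the fiber are the multiples of Haar measure.

Conjugation by $z_r(t)$ is multiplication by $t^2$ on $U^-$. Hence for $\xi\in C_c^\infty(\XX\cap P)$, the function $z_r(t)\xi-\abs t^{2n^2}\xi$ has integral zero on every fiber. By Bernstein's localization principle \cite[\S1.4]{Ber}, the invariant distributions carried by single fibers span a weakly dense subspace of all invariant distributions. So $D$ vanishes on this function. Thus $z_r(t)$ acts on $\mu$ by $\abs t^{2n^2}$, and Theorem \ref{thm: main} is proved. \qed

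\end{document}
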